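\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Why Acceleration Must Be Unstable:\\
The Sharp Queried-Gradient Rate of Stable First-Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

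\begin{abstract}
We determine, up to absolute constants, how fast a first-order method can be on $L$-smooth convex functions when its iterates must depend stably on the starting point. Suppose that $\norm{x_0-x_\star}\leq R$ and that the queries $x_0,\ldots,x_N$ are $M$-Lipschitz functions of $x_0$, with $M\geq2$. We prove that the best attainable worst-case guarantee is
\[
 \min_{0\leq j\leq N}\norm{\nabla f(x_j)}\asymp\frac{LR}{N\min\{N,\log M\}},
\]
and that the same law holds for the objective error. Beating gradient descent by a factor $K$ therefore costs a sensitivity $e^{\Theta(K)}$. Exponential instability was known for Nesterov's fast gradient method (FGM); we show that it cannot be avoided by any other method of optimal order. The lower bound is one explicit function, which defeats all linear-span methods at once, and it extends to deterministic methods with bounded queries. It also holds for perturbations of finite size. As a consequence, the optimal rate and optimal uniform stability cannot be combined without a factor that grows with the sample size. For these classes of methods, this answers two questions of Attia and Koren in the negative. The same construction shows that a relaxed PEP for sensitivity is exact, and that the sensitivity of FGM is $2^{N/2+o(N)}$.
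\end{abstract}

\section{Introduction}

Performance estimation problems (PEPs)~\cite{DT,THG} have given a precise picture of how quickly first-order methods make gradients small. Gradient descent has rate $N^{-1}$. For FGM, Kim and Fessler~\cite{KF18} bounded the smallest queried gradient by
\begin{equation}\label{eq:fgm-rate}
 \min_{0\leq j\leq N}\norm{\nabla f(x_j)}\leq LR\Bigl(\sum_{j=0}^Nt_j^2\Bigr)^{-1/2}\asymp\frac{LR}{N^{3/2}},
\end{equation}
and Du~\cite{Du} proved that this bound is attained for every $N\geq7$. Methods designed for this criterion reach the optimal order $N^{-2}$~\cite{KF21,KRD}, and the best fixed-step constant for the last iterate is now known~\cite{GJP}.

These rates do not say what a method gives up in return for its speed. Gradient descent is nonexpansive in its starting point, which underlies its generalization guarantees~\cite{HRS}. Chen, Jin, and Yu~\cite{CJY} showed that Nesterov's method is polynomially stable on quadratics and conjectured the same in general. Attia and Koren~\cite{AK21} disproved this: small perturbations can grow like $e^{\Theta(N)}$. Yuan and Ma~\cite{YM} found a similar effect for the strongly convex version. These results concern particular algorithms, and Attia and Koren asked whether some other method of optimal order is polynomially stable. They later obtained the desired uniform stability by regularization, at the cost of a factor $\log^2m$ in the error for samples of size $m$, and asked whether this factor can be removed~\cite{AK22}.

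This paper gives lower bounds for all linear-span methods, together with a matching algorithm in the Lipschitz case. To the best of our knowledge, they are the first bounds showing that instability is forced by speed itself. There are three steps.
\begin{enumerate}[leftmargin=2em]
\item On a quadratic, an iterate is described by a polynomial. We show that a polynomial giving an accelerated rate must be large on a circle tangent to the imaginary axis at the origin.
\item We tilt the Krylov space of the quadratic in two opposite directions. The tilt of a polynomial is given by its values on that circle. Both tilted copies fit into one smooth convex function, and accurate points on the two copies are far apart.
\item For the upper bound, we apply momentum only once per block of gradient steps.
\end{enumerate}

Several ingredients have precedents. Du's adversary~\cite{Du} also tilts its vectors into a new coordinate while keeping the interpolation inequalities; there the tilt extends one run, whereas ours produces two. Moreau-envelope interpolation is standard~\cite{THG,AM}, as are polynomial lower bounds on quadratics~\cite{Nem}. It is known that momentum does not help on a disk of complex eigenvalues~\cite{Azizian}; see also the sector analysis in~\cite{LRP}. Lemma~\ref{lem:poly} is in the spirit of Borwein, Erd\'elyi, and K\'os~\cite{BEK}. Outer momentum over inner gradient steps is used in distributed training~\cite{SlowMo}. Our analysis of it adapts FISTA~\cite{BT} and the gradient-reduction arguments of~\cite{KF21,LPR}.

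\paragraph{Scope.} The rate is sharp for Lipschitz stability, and for stability at any one scale $\delta\leq\min\{e^{-N},(N+2)^{-8}\}$. At larger scales we prove that a logarithmic loss is necessary but do not determine its exact power. Constants are not optimized.

\section{Problem statement}

Let $\F_{0,L}(\R^d)$ denote the convex functions with $L$-Lipschitz gradient. A \emph{span sequence} for $f$ is any sequence with
\[
 x_j\in x_0+\operatorname{span}\{\nabla f(x_0),\ldots,\nabla f(x_{j-1})\}\qquad(1\leq j\leq N).
\]
A \emph{span method} produces such sequences. Its coefficients may be adaptive, discontinuous, or random, so line searches, restarts, conjugate gradients, and subspace searches are included. FGM is the span method with $y_0=x_0$, $t_0=1$, and
\begin{equation}\label{eq:fgm}
 y_{j+1}=x_j-\tfrac1L\nabla f(x_j),\quad
 t_{j+1}=\tfrac12\Bigl(1+\sqrt{1+4t_j^2}\Bigr),\quad
 x_{j+1}=y_{j+1}+\beta_j(y_{j+1}-y_j),
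\end{equation}
where $\beta_j=(t_j-1)/t_{j+1}$. Our lower bounds control both usual criteria through
\[
 \err_f(x):=\min\left\{\frac{f(x)-\min f}{LR^2},\ \frac{\norm{\nabla f(x)}}{LR}\right\}.
\]
In all proofs $L=R=1$; the substitution $LR^2f(\cdot/R)$ restores the scaling. Logarithms are natural, and $c,C$ are positive absolute constants that may change from line to line.

\section{The standard Moreau-envelope interpolant}

For triples $t=(x,g,f)$ and $t'=(x',g',f')$, put
\[
 Q(t',t):=f'-f-\ip{g}{x'-x}-\tfrac12\norm{g'-g}^2.
\]
This quantity is unchanged by a common isometry or by the addition of a common linear function. We include the short proof of the following known fact~\cite{THG,AM}, since we need it for infinite families.

\begin{lemma}[Interpolation]\label{lem:interp}
If $Q(t',t)\geq0$ for all members of a nonempty family of triples, then some $F\in\F_{0,1}$ satisfies $F(x)=f$ and $\nabla F(x)=g$ for every member $(x,g,f)$.
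\end{lemma}

\begin{proof}
Let $\phi(y)=\sup_{(x,g,f)}\{f-\frac12\norm g^2+\ip{g}{y-x+g}\}$. The inequalities say that, at $y=x-g$, the supremum is attained by the triple $(x,g,f)$ itself. Hence $\phi$ is closed, convex, and proper, with $\phi(x-g)=f-\frac12\norm g^2$ and $g\in\partial\phi(x-g)$. Take $F=\min_y\{\phi(y)+\frac12\norm{\cdot-y}^2\}$.
\end{proof}

In a product of two Euclidean spaces, write $t=((\xi,v),(\gamma,u),f)$. Its \emph{mirror image} is $\bar t=((\xi,-v),(\gamma,-u),f)$. Expanding the definition gives
\begin{equation}\label{eq:mirror}
 Q(t',\bar t)=Q(\bar t',t)=Q(t',t)+2\ip{u}{v'-u'}.
\end{equation}

\section{Polynomial estimates}\label{sec:poly}

Let $\PP_j$ be the real polynomials of degree at most $j$ in the variable $\lambda$. Put $n=N+2$, and fix integers $k\geq1$ and $D$ with
\begin{equation}\label{eq:D}
 \log(64n^3)\leq D\leq6n,\qquad \rho:=\Bigl(\frac{D}{12n}\Bigr)^2\leq\frac14.
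\end{equation}
Define
\[
 (k',\alpha):=\begin{cases}
 \bigl(k,\ e^{-10}D/(576kn^2)\bigr),&2k\leq D,\\
 \bigl(N+1,\ 1/(8n^2)\bigr),&2k>D.
 \end{cases}
\]
In both cases
\begin{equation}\label{eq:alpha}
 \alpha\geq cN^{-2}\max\{1,D/k\}.
\end{equation}

We use two measures. The real measure $\mu$ has mass $1/(2n)$ at each Chebyshev node
$\lambda_i=\frac14(1-\cos\frac{(2i-1)\pi}{2n})$, $1\leq i\leq n$. In addition, it has mass $1/(3(2i-1)^2)$ at each test node $\kappa_i=\alpha(2i-1)^2$, $1\leq i\leq k'$. Its total mass is at most one, its support lies in $(0,\frac12]$, and $\lambda_i\geq1/(8n^2)$.

The complex measure $\nu$ lives on the circle $|z-\rho|=\rho$. It is the image of the Fej\'er probability measure
\[
 D\,|\varphi(w)|^2\frac{d\vartheta}{2\pi},\qquad w=e^{i\vartheta},\qquad\varphi(w):=\frac1D\sum_{j<D}w^j,
\]
under $z=\rho(1-w)$. On $\PP_{N+1}$ define three Euclidean norms,
\[
 \norm r_\mu^2=\int r^2\,d\mu,\qquad
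 \norm r_\circ^2=\int\lambda(1-\lambda)r^2\,d\mu,\qquad
 \norm r_\nu^2=\int|r|^2\,d\nu,
\]
and put $q(r)=\frac12\int\lambda r^2\,d\mu$. Note that $\norm r_\circ\leq\frac12\norm r_\mu$.

\begin{lemma}[Growth off the real axis]\label{lem:growth}
If $r\in\PP_{N+1}$ and $|z|\leq4\rho$, then $|r(z)|\leq e^D\norm r_\circ$. In particular, $\norm r_\nu\leq e^D\norm r_\circ$.
\end{lemma}

\begin{proof}
Expand $r=\sum_{j<n}c_jT_j(1-4\lambda)$ in Chebyshev polynomials. By discrete orthogonality,
\[
 c_0^2+\frac12\sum_{j\geq1}c_j^2=\frac1n\sum_ir(\lambda_i)^2\leq32n^2\norm r_\circ^2.
\]
Cauchy--Schwarz gives $\sum_j|c_j|\leq8n^{3/2}\norm r_\circ\leq e^{D/2}\norm r_\circ$. The polynomial $x\mapsto T_j(1+x)$ has nonnegative coefficients. Hence
$|T_j(1-4z)|\leq T_j(1+4|z|)\leq e^{n\sqrt{8|z|}}\leq e^{6n\sqrt\rho}=e^{D/2}$.
\end{proof}

\begin{lemma}[Test nodes]\label{lem:nodes}
If $r\in\PP_{k'-1}$, then $\sum_{i\leq k'}r(\kappa_i)^2\geq r(0)^2/2$.
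\end{lemma}

\begin{proof}
Let $s_i=2i-1$. The Lagrange weights for evaluation at zero are $\prod_{j\leq k',\,j\neq i}(1-s_i^2/s_j^2)^{-1}$. Differentiating $\cos(\pi x/2)=\prod_{j\geq1}(1-x^2/s_j^2)$ at $s_i$ gives $\prod_{j\neq i}|1-s_i^2/s_j^2|=\pi s_i/4$. The factors with $j>k'$ lie in $(0,1)$, so the $i$th weight has modulus at most $4/(\pi s_i)$. The squares of these bounds sum to at most $2$. Apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}[Small on the circle implies slow]\label{lem:poly}
If $p\in\PP_N$, $p(0)=1$, and $\norm p_\nu\leq e^k$, then
\[
 \min\{q(p),\norm{\lambda p}_\mu\}\geq\alpha/24.
\]
\end{lemma}

\begin{proof}
The test nodes alone give $q(p)\geq\frac\alpha6\sum_ip(\kappa_i)^2$ and $\norm{\lambda p}_\mu^2\geq\frac{\alpha^2}3\sum_ip(\kappa_i)^2$. It is therefore enough to show that $\sum_ip(\kappa_i)^2\geq\frac14$. If $2k>D$, this follows from Lemma~\ref{lem:nodes}. So assume $2k\leq D$.

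If $\norm p_\circ>1$, the conclusion is immediate: $q(p)>\frac12$, and $\norm{\lambda p}_\mu\geq\alpha$ because every atom of $\mu$ lies at a point $\lambda\geq\alpha^2$. So assume also $\norm p_\circ\leq1$, and put
\[
 h(w):=p(\rho(1-w))\,\varphi(w)=\sum_ja_jw^j.
\]
Parseval's identity gives $\sum_ja_j^2=\norm p_\nu^2/D\leq e^{2k}/D$. By Lemma~\ref{lem:growth}, $|h|\leq(3e)^D\leq3^{2D}$ on $|w|=3$. Hence $|a_j|\leq3^{2D-j}\leq2^{-j}$ for $j\geq6D$. On the disk $|w-1|\leq k/D\leq\frac12$, we obtain
\[
 |h(w)|\leq\sqrt{6D}\,\frac{e^k}{\sqrt D}\,e^{6k}+\sum_{j\geq6D}(3/4)^j\leq3e^{7k}.
\]
Thus $\tilde h(z):=h(1-z/\rho)$ satisfies $\tilde h(0)=1$ and $|\tilde h|\leq3e^{7k}$ on $|z|\leq\rho k/D$. The test nodes satisfy $\kappa_i\leq4k^2\alpha=e^{-10}\rho k/D$. By Cauchy's estimates, $\tilde h$ differs at these nodes by at most $4e^{-3k}$ from its Taylor polynomial of degree $k-1$ at zero. Also $|\tilde h(\kappa_i)|\leq|p(\kappa_i)|$, since $|\varphi|\leq1$ on $[0,1]$. Lemma~\ref{lem:nodes}, applied to the Taylor polynomial, now gives
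\[
 \Bigl(\sum_ip(\kappa_i)^2\Bigr)^{1/2}\geq\frac1{\sqrt2}-4\sqrt k\,e^{-3k}\geq\frac12.\qedhere
\]
\end{proof}

\section{A two-sheet lift of a quadratic}\label{sec:lift}

Let $\HH_\mu$ and $\HH_\nu$ be the real space $\PP_{N+1}$ with the norms $\norm\cdot_\mu$ and $\norm\cdot_\nu$. Their product has dimension $2N+4$. For $p\in\PP_N$, the gradient of $q$ on $\HH_\mu$ is $\lambda p$. The triples $(p,\lambda p,q(p))$ and $(p',\lambda p',q(p'))$ satisfy
\begin{equation}\label{eq:same}
 Q=\tfrac12\norm{p'-p}_\circ^2.
\end{equation}

Fix $0<s\leq e^{-D}$, and let $\Omega:\HH_\mu\to\HH_\nu$ be the map $r\mapsto sr$. By Lemma~\ref{lem:growth},
\begin{equation}\label{eq:omega}
 s\norm r_\nu\leq\norm r_\circ\leq\tfrac12\norm r_\mu.
\end{equation}
With $\Sigma=(I-\Omega^*\Omega)^{1/2}$, the two tilts
\begin{equation}\label{eq:tilt}
 U_\pm r:=(\Sigma r,\ \pm\Omega r)
\end{equation}
are linear isometries of $\HH_\mu$ into $\HH_\mu\times\HH_\nu$. We use $\epsilon=0$ to perturb the starting point and $\epsilon=1$ to perturb the objective. Define
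\[
 X_\pm(p):=(\Sigma p,\ \pm s(p-\epsilon)),\qquad b:=\epsilon\,(0,s\lambda).
\]
Each $X_\pm$ is a translate of $U_\pm$.

\begin{lemma}[Two-sheet lift]\label{lem:lift}
There is $F\in\F_{0,1}(\HH_\mu\times\HH_\nu)$ such that the functions $F_\pm:=F\pm\ip b\cdot$ satisfy
\begin{equation}\label{eq:sheet}
 F_\pm(X_\pm(p))=q(p),\qquad\nabla F_\pm(X_\pm(p))=U_\pm(\lambda p)\qquad(p\in\PP_N).
\end{equation}
Moreover, for all $p,p'\in\PP_N$,
\begin{equation}\label{eq:separation}
 \norm{X_+(p)-X_-(p')}^2\geq2s^2\bigl(\norm{p-\epsilon}_\nu^2+\norm{p'-\epsilon}_\nu^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Conditions~\eqref{eq:sheet} prescribe two families of triples for $F$, namely
\[
 \Bigl(X_\pm(p),\ \bigl(\Sigma(\lambda p),\pm s\lambda(p-\epsilon)\bigr),\ q(p)-\epsilon s^2\ip{\lambda}{p-1}_\nu\Bigr).
\]
The families are mirror images of each other. Within either one,~\eqref{eq:same} holds. In the notation of~\eqref{eq:mirror}, we have $v=s(p-\epsilon)$ and $u=\lambda v$.

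On the support of $\nu$ we have $|z|^2=2\rho\re z$, so $\re z\geq2|z|^2$. This implies $\re(\bar z(1-z))\geq|z|^2$ and $|1-z|\leq1$. Write $\Delta=p'-p$, so that $v'=v+s\Delta$. Then
\[
 \ip u{v'-u'}_\nu=\re\int\bar z\bar v\,(1-z)(v+s\Delta)\,d\nu
 \geq\int\bigl(|zv|^2-s|zv||\Delta|\bigr)\,d\nu\geq-\frac{s^2}4\norm\Delta_\nu^2.
\]
By~\eqref{eq:mirror} and~\eqref{eq:omega}, triples on opposite sheets satisfy
\begin{equation}\label{eq:cross}
 Q\geq\tfrac12\norm\Delta_\circ^2-\tfrac12s^2\norm\Delta_\nu^2\geq0.
\end{equation}
Lemma~\ref{lem:interp} supplies $F$.

By~\eqref{eq:omega}, $\norm{\Sigma\Delta}_\mu^2=\norm\Delta_\mu^2-s^2\norm\Delta_\nu^2\geq s^2\norm\Delta_\nu^2$. The left side of~\eqref{eq:separation} is therefore at least $s^2\norm{p-p'}_\nu^2+s^2\norm{p+p'-2\epsilon}_\nu^2$. The parallelogram identity finishes the proof.
\end{proof}

By~\eqref{eq:sheet}, $X_\pm(0)$ minimizes $F_\pm$ with value zero. Its distance from $X_\pm(1)$ is $\norm1_\mu\leq1$. Induction on $j$ shows that every span sequence for $F_\pm$ starting at $X_\pm(1)$ has the form
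\begin{equation}\label{eq:run}
 x_j^\pm=X_\pm(p_j^\pm),\qquad p_j^\pm\in\PP_j,\qquad p_j^\pm(0)=1.
\end{equation}
Its objective error is $q(p_j^\pm)$, and its gradient norm is $\norm{\lambda p_j^\pm}_\mu$. The two runs need not use the same polynomials.

\section{A method with prescribed sensitivity}

Let $f\in\F_{0,1}$ have a minimizer $x_\star$, let $f_\star=f(x_\star)$, and let $\TT=(I-\nabla f)^\tau$ denote $\tau$ gradient steps. The map $\TT$ is nonexpansive. A single step $x\mapsto x^+$ satisfies $f(x^+)-f(u)\leq\frac12(\norm{x-u}^2-\norm{x^+-u}^2)$ for every $u$. Summing, and using that the values decrease, gives
\begin{equation}\label{eq:prox}
 \tau\bigl(f(\TT x)-f(u)\bigr)\leq\tfrac12\norm{x-u}^2-\tfrac12\norm{\TT x-u}^2=\ip G{x-u}-\tfrac12\norm G^2,
\end{equation}
where $G=x-\TT x$.

\begin{proposition}[Momentum between blocks]\label{prop:upper}
For all integers $K\geq0$ and $\tau\geq1$, there is a fixed-step method using $(2K+3)\tau$ gradients whose output $\hat x$ satisfies
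\[
 f(\hat x)-f_\star\leq\frac{2LR^2}{\tau(K+2)^2},\qquad
 \norm{\nabla f(\hat x)}\leq\frac{59LR}{\tau(K+2)^2}.
\]
The output and all queries are $12^K$-Lipschitz functions of $x_0$.
\end{proposition}

\begin{proof}
\emph{First phase.} Run~\eqref{eq:fgm} with $y_{j+1}=\TT x_j$ for $0\leq j\leq K$. Apply~\eqref{eq:prox} with $u=(1-1/t_j)y_j+x_\star/t_j$. As in~\cite{BT}, it shows that
\[
 2\tau t_j^2(f(y_{j+1})-f_\star)+\norm{t_jy_{j+1}-(t_j-1)y_j-x_\star}^2
\]
is nonincreasing in $j$ and at most $1$. Since $t_K\geq(K+2)/2$, the point $\eta_0:=y_{K+1}$ satisfies $f(\eta_0)-f_\star\leq2/(\tau(K+2)^2)$. By induction, $x_j$ and $y_{j+1}$ are $3^j$-Lipschitz in $x_0$.

\emph{Second phase.} For $0\leq j\leq K$, let $\sigma_j=K+17-j$ and $A_j=\sigma_j^{-2}$. Put $a_j=A_{j+1}-A_j$ for $j<K$, and $a_K=0$. Starting from $c_{K+1}=0$, define backwards
\[
 \theta_j=(1+2c_{j+1}a_j)/A_j,\qquad c_j=c_{j+1}+\theta_j.
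\]
Starting from $S_0=0$, iterate for $0\leq j\leq K$:
\[
 \xi_j=\eta_j-\theta_jS_j,\qquad\eta_{j+1}=\TT\xi_j,\qquad G_j=\xi_j-\eta_{j+1},\qquad S_{j+1}=S_j+a_jG_j.
\]
Add~\eqref{eq:prox} at $x=\xi_j$, once with $u=\eta_j$ and weight $A_j$, and once with $u=\eta_{K+1}$ and weight $a_j$. Since $\xi_j-\eta_{K+1}=G_j+\sum_{i>j}(\theta_iS_i+G_i)$, we obtain
\begin{align*}
 \tau A_0\bigl(f(\eta_{K+1})-f(\eta_0)\bigr)
 &\leq\sum_{j=0}^K\Bigl[\theta_j\norm{S_j}^2+(1-\theta_jA_j)\ip{S_j}{G_j}-\frac{A_j-a_j}2\norm{G_j}^2\Bigr]\\
 &=\sum_{j=0}^K\Bigl(c_{j+1}a_j^2-\frac{A_j-a_j}2\Bigr)\norm{G_j}^2.
\end{align*}
In the equality, the terms $c_j\norm{S_j}^2-c_{j+1}\norm{S_{j+1}}^2$ have telescoped to zero.

For $j<K$ we have $c_jA_j^2\leq c_{j+1}A_{j+1}^2+A_j$, and $c_KA_K^2=A_K$. Hence $c_jA_j^2\leq\sum_{\sigma\geq17}\sigma^{-2}\leq\frac1{16}$. Also $a_j\leq2A_{j+1}/\sigma_j$ and $a_j\leq A_j/2$ for $j<K$. Therefore $c_{j+1}a_j^2\leq A_j/4\leq(A_j-a_j)/2$, so every term with $j<K$ is nonpositive. The last term gives
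\[
 f(\eta_{K+1})\leq f(\eta_0),\qquad
 \norm{G_K}^2\leq\frac{2\cdot17^2\,\tau}{(K+17)^2}\bigl(f(\eta_0)-f_\star\bigr).
\]

The same estimates give $c_{j+1}a_j\leq\sigma_j/8$. For $i<j$ it follows that
\[
 \theta_ja_i\leq\theta_ja_{j-1}\leq\frac{2(1+\sigma_j/4)}{\sigma_j+1}\leq1.
\]
The Lipschitz constants $\Lambda_j$ of $\xi_j$ as a function of $\eta_0$ thus obey $\Lambda_0=1$ and $\Lambda_j\leq\Lambda_{j-1}+2\sum_{i<j}\Lambda_i$. Hence $\Lambda_j\leq4^j$.

\emph{Output.} Let $\hat x=\TT\eta_{K+1}$. Nonexpansiveness gives $\norm{\hat x-\eta_{K+1}}\leq\norm{G_K}$. Gradient norms do not increase along gradient descent, so~\eqref{eq:prox} with $x=\xi_K$ and $u=\hat x$ yields
\[
 \tfrac12\tau^2\norm{\nabla f(\hat x)}^2\leq\tau\bigl(f(\eta_{K+1})-f(\hat x)\bigr)\leq\tfrac32\norm{G_K}^2.
\]
Combining the estimates proves the claim, because $12\cdot17^2<59^2$.
\end{proof}

\section{Sharp worst-case performance}

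\begin{theorem}[Perturbing the starting point]\label{thm:main}
Let $N\geq1$, $M\geq2$, $0<\delta\leq(N+2)^{-8}$, and $d\geq2N+4$. There are $f\in\F_{0,L}(\R^d)$, a minimizer $x_\star$, and points $x_0^\pm$ with
\[
 \norm{x_0^\pm-x_\star}\leq R,\qquad\norm{x_0^+-x_0^-}=\delta R,
\]
having the following property. For any two span sequences starting at $x_0^+$ and $x_0^-$, and every $j\leq N$, the inequality $\norm{x_j^+-x_j^-}\leq M\delta R$ implies
\begin{equation}\label{eq:main}
 \err_f(x_j^\pm)\geq\frac c{N^2}\max\left\{1,\ \frac{\min\{N,\log(1/\delta)\}}{\log M}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
Choose
\begin{equation}\label{eq:choice}
 D=\bigl\lfloor\min\{6n,\log(1/\delta)\}\bigr\rfloor,\qquad k=\lceil\log2M\rceil,\qquad s=\delta/2,\qquad\epsilon=0.
\end{equation}
Since $n\geq3$, we have $8\log n-1\geq\log(64n^3)$, so~\eqref{eq:D} holds. Also $s\leq e^{-D}/2$. Take $f=F$ from Lemma~\ref{lem:lift}, with $x_\star=0$ and $x_0^\pm=X_\pm(1)$. These points are at distance $2s=\delta$.

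If $\norm{x_j^+-x_j^-}\leq M\delta$, then~\eqref{eq:separation} and~\eqref{eq:run} give $\norm{p_j^\pm}_\nu\leq\sqrt2M\leq e^k$. Lemma~\ref{lem:poly} gives $\err_f(x_j^\pm)\geq\alpha/24$. Now use~\eqref{eq:alpha}, together with $k\leq C\log M$ and $D\geq\frac12\min\{N,\log(1/\delta)\}$. In larger dimensions, let $f$ be constant in the additional coordinates.
\end{proof}

\begin{corollary}[Sharp rate of stable methods]\label{cor:sharp}
Let $M\geq2$. Consider span methods whose queries are $M$-Lipschitz in $x_0$ for every $f\in\F_{0,L}(\R^d)$, where $d\geq2N+4$. Then
\[
 \inf_{\rm methods}\ \sup_{f,\ \norm{x_0-x_\star}\leq R}\ \min_{0\leq j\leq N}\norm{\nabla f(x_j)}
 \asymp\frac{LR}{N\min\{N,\log M\}}.
\]
If only $x_N$ is required to be $M$-Lipschitz, the optimal worst-case values of $\norm{\nabla f(x_N)}/(LR)$ and $(f(x_N)-f_\star)/(LR^2)$ are both of order $1/(N\min\{N,\log M\})$.
\end{corollary}

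\begin{proof}
For the lower bounds, apply Theorem~\ref{thm:main} with $\delta\leq\min\{e^{-N},(N+2)^{-8}\}$. For the upper bounds with $N\geq3$, apply Proposition~\ref{prop:upper} with
\[
 K=\min\bigl\{\lfloor\log_{12}M\rfloor,\lfloor(N-3)/2\rfloor\bigr\},\qquad\tau=\lfloor N/(2K+3)\rfloor,
\]
and repeat the output until time $N$. Then $\tau(K+2)^2\geq N(K+2)/4\geq cN\min\{N,\log M\}$. For $N\leq2$, stay at $x_0$.
\end{proof}

\begin{remark}[The three classical rates]
Gradient descent is optimal in order among methods of bounded sensitivity, and polynomial sensitivity gains only a factor $\log N$. Any span method with the guarantee~\eqref{eq:fgm-rate} has a query of sensitivity $e^{\Omega(\sqrt N)}$. Any span method whose output has error $O(N^{-2})$ has sensitivity $e^{\Omega(N)}$, which answers the question in~\cite{AK21}. The effect is not only infinitesimal. For large $N$, such a method amplifies a perturbation of any relative size $\delta\leq(N+2)^{-8}$ by at least $\min\{\delta^{-\gamma},e^{\gamma N}\}$, where $\gamma>0$ depends only on the constant in its rate. This holds even if the method is tuned to $\delta$.
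\end{remark}

\begin{theorem}[Perturbing the objective]\label{thm:tilt}
Let $N\geq1$, $M\geq2$, $0<\theta\leq(N+2)^{-16}$, and $d\geq2N+4$. Put $\ell=\min\{N,\log(1/\theta)\}$. There are $F\in\F_{0,L}(\R^d)$, a vector $b$ with $\norm b=\theta LR$, and a point $x_0$ such that each of $F_\pm=F\pm\ip b\cdot$ has a minimizer within distance $R$ of $x_0$, and the following holds. For any span sequences $x_j^\pm$ for $F_\pm$ starting at $x_0$, and every $j\leq N$,
\[
 \norm{x_j^+-x_j^-}\leq MN^2\theta R\quad\Longrightarrow\quad
 \err_{F_\pm}(x_j^\pm)\geq\frac{c\,\ell}{N^2\log(M\ell)}.
\]
\end{theorem}

\begin{proof}
Choose $D$ as in~\eqref{eq:choice} with $\delta=\sqrt\theta$. Then $D\geq8$ and $\ell/4\leq D\leq18\ell$. Take $k=\lceil\log(MD^2)\rceil$ and $\epsilon=1$, so that $X_+(1)=X_-(1)=:x_0$.

Since $(1-w)\varphi(w)=(1-w^D)/D$, we have $\norm\lambda_\nu=\rho\sqrt{2/D}$. Set $s=\theta/\norm\lambda_\nu$. Then $\norm b=\theta$ and $s\leq5n^2\theta\leq\sqrt\theta\leq e^{-D}$, so Lemma~\ref{lem:lift} applies. If the two points are within distance $MN^2\theta$, then~\eqref{eq:separation} gives
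\[
 \norm{p_j^\pm}_\nu\leq1+\frac{MN^2\theta}{\sqrt2\,s}=1+\frac{MN^2\rho}{\sqrt D}\leq MD^2\leq e^k.
\]
Conclude by Lemma~\ref{lem:poly} and~\eqref{eq:alpha}, using $k\leq C\log(M\ell)$.
\end{proof}

\begin{remark}[Uniform stability is not free]\label{rem:uniform}
Consider the losses $F(x)+LR\ip\zeta x$, indexed by $\norm\zeta\leq1$. On the ball of radius $R$ about $x_0$ they are convex, $L$-smooth, and $G$-Lipschitz with $G=4LR$. Projection onto this ball preserves the span condition.

Take $\theta=1/m$. The samples $(\pm b/\norm b,0,\ldots,0)$ of size $m$ differ in one entry and have empirical risks $F_\pm$. The largest difference of losses between two outputs $x^\pm$ is at least $LR\norm{x^+-x^-}$. Suppose that a span method makes $N$ gradient calls to the empirical risk and has uniform stability $O(G^2N^2/(Lm))$. For $m\geq(N+2)^{16}$, Theorem~\ref{thm:tilt} shows that its worst-case optimization error is
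\[
 \Omega\Bigl(\frac{LR^2}{N^2}\cdot\frac{\ell}{\log2\ell}\Bigr),\qquad\ell=\min\{N,\log m\}.
\]
The method may depend on $m$. The algorithm of~\cite{AK22} has this stability and error $O(LR^2N^{-2}\log^2m)$. Thus, for span methods, the logarithmic overhead asked about in~\cite{AK22} cannot be removed.
\end{remark}

\section{Methods outside the linear span}

The usual resisting oracle treats a single run. Here two runs must be hidden in one function, and we achieve this with a random embedding.

\begin{proposition}[General deterministic methods]\label{prop:general}
Consider a deterministic first-order method given by measurable rules in every dimension, with no span restriction. Suppose that its points satisfy $\norm{x_j-x_0}\leq BR$ for $j\leq N$, where $B$ is arbitrary but independent of $d$. Fix $M$ and $\delta$ as in Theorem~\ref{thm:main}. For all large $d$, there are $f\in\F_{0,L}(\R^d)$ and starting points $x_0^\pm$ at distance $\delta R$, each within distance $R$ of a minimizer, such that the two runs satisfy the implication in Theorem~\ref{thm:main}.
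\end{proposition}

\begin{proof}
Use the parameters~\eqref{eq:choice}. Choose an orthonormal basis $e_0,\ldots,e_{N+1}$ of $\HH_\mu$ such that $e_0,\ldots,e_j$ span $\lambda\PP_j$ for $j\leq N$. Let $J:\HH_\mu\times\HH_\nu\to\R^d$ be a uniformly random linear isometry. Independently, let $\bar x$ be uniform in a ball, and set $x_0^\pm=\bar x+JU_\pm1$. Take the ball so large that each pair $(x_0^\pm,J)$ is within total variation distance $1/d$ of the independent pair $(\bar x,J)$.

Build each run separately, omitting the sign from its notation. For $0\leq j\leq N+1$, let $a_j$ be the normalized component of $JU_\pm e_j$ orthogonal to $a_0,\ldots,a_{j-1}$ and to all $x_i-x_0$ with $i\leq\min\{j,N\}$. Define the isometry $E$ by $Ee_i=a_i$. For $j\leq N$, put
\[
 p_j=1+\sum_{i<j}\ip{a_i}{x_j-x_0}e_i\in\PP_j.
\]
Answer the query $x_j$ with the value $q(p_j)$ and the gradient $E(\lambda p_j)$, which involves only $a_0,\ldots,a_j$. By construction $E^*(x_j-x_0)=p_j-1$. The answers are therefore those of the convex $1$-smooth function $q(1+E^*(x-x_0))$. Add its minimizer $x_0-E1$ to the data, with label $p=0$. All interpolation inequalities within one run then hold.

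Condition on $x_0$ and on $JU_\pm e_i$ for $i<j$. This determines $x_0,\ldots,x_j$ and $a_0,\ldots,a_{j-1}$. Up to the total variation error, $J$ remains uniform on the complementary directions. A uniform unit vector in dimension $d-j$ has a projection of mean square $O(N/d)$ on any fixed subspace of dimension $O(N)$. Since the queries are bounded, it follows that, in probability as $d\to\infty$,
\begin{equation}\label{eq:limit}
 E-JU_\pm\to0,\qquad J^*(x_j-\bar x)-U_\pm p_j\to0.
\end{equation}
Every $Q$ between the two runs thus differs by $o(1)$ from its value for the same labels $p,p'$ in Lemma~\ref{lem:lift}.

Because $s\leq e^{-D}/2$, that value is at least $\frac38\norm{p-p'}_\circ^2$ by~\eqref{eq:cross}. For $p=p'$ it is at least $2s^2\norm{\lambda p}_\nu^2$. It is therefore positive unless $p=p'=0$, in which case the actual $Q$ is zero. The labels lie in the compact set $\{0\}\cup\{p:p(0)=1,\ \norm{p-1}_\mu\leq B\}$. Hence, for large $d$, some realization satisfies all interpolation inequalities and makes the errors in~\eqref{eq:limit} as small as we wish. Lemma~\ref{lem:interp} supplies $f$.

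Finally,~\eqref{eq:limit} gives $\norm{x_j^+-x_j^-}\geq\norm{U_+p_j^+-U_-p_j^-}-o(1)$. If the left side is at most $M\delta$, then~\eqref{eq:separation} gives $\norm{p_j^\pm}_\nu\leq2M\leq e^k$. Apply Lemma~\ref{lem:poly} as before.
\end{proof}

\section{An exact relaxed PEP for sensitivity}

Consider a fixed-step method $x_j=x_0-L^{-1}\sum_{i<j}h_{ji}\nabla f(x_i)$. Let $\mathrm{Lip}_N$ be the supremum of $\norm{x_N-x_N'}/\norm{x_0-x_0'}$ over all dimensions, all $f\in\F_{0,L}$, and all distinct starting points. The exact PEP for this quantity compares every pair of points in two runs. The next result shows that it suffices to compare points with the same time index.

\begin{proposition}[Equal-time inequalities suffice]\label{prop:pep}
If $h_{j,j-1}\neq0$ for $1\leq j\leq N$, then
\[
 \mathrm{Lip}_N=\sup\Bigl\{\norm{v_N}:\ \norm{v_0}=1,\quad v_j=v_0-\sum_{i<j}h_{ji}u_i,\quad\ip{u_j}{v_j-u_j}\geq0\ \ (j<N)\Bigr\}.
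\]
For FGM, $\mathrm{Lip}_N\leq\sqrt{3/2}\;2^{N/2}$ and $\lim_{N\to\infty}\mathrm{Lip}_N^{1/N}=\sqrt2$.
\end{proposition}

\begin{proof}
Differences of two runs satisfy the constraints by cocoercivity, which proves one inequality. Conversely, take feasible vectors and set $u_N=0$. Run the method on $q$ from the constant polynomial $1$. The iterate $p_j$ has degree exactly $j$, so $1,\lambda p_0,\ldots,\lambda p_N$ is a basis of $\HH_\mu$. Define a linear map by $\Omega1=sv_0$ and $\Omega(\lambda p_j)=su_j$. Then $\Omega p_j=sv_j$.

For small $s>0$, tilt the run in both directions by~\eqref{eq:tilt}. By~\eqref{eq:mirror} and~\eqref{eq:same}, the inequalities between the two copies read
\[
 \tfrac12\norm{p_i-p_j}_\circ^2+2s^2\ip{u_j}{v_i-u_i}\geq0.
\]
They hold for $i=j$ by feasibility, and for $i\neq j$ when $s$ is small. Lemma~\ref{lem:interp} gives a function on which the two copies are actual runs. Their distance at time $j$ is $2s\norm{v_j}$, which proves the formula.

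For FGM, put $a_0=v_0$, $a_{j+1}=v_j-u_j$, and $m_j=v_j-a_j$. Then $m_0=0$ and $m_{j+1}=\beta_j(a_{j+1}-a_j)$, with $0\leq\beta_j<1$. Let $V_j=\norm{a_j}^2+2\norm{m_j}^2$. The identity
\[
 2V_j-\norm{a_{j+1}}^2-2\norm{a_{j+1}-a_j}^2=4\ip{u_j}{v_j-u_j}+\norm{a_{j+1}-2m_j}^2
\]
gives $V_{j+1}\leq2V_j$. Hence $\norm{v_N}^2\leq\frac32V_N\leq\frac32\,2^N$.

For the lower bound, work in $\R^2=\mathbb C$. Let $\zeta=(4+2i)/5$. Since $\re\zeta=|\zeta|^2$, the choice $a_{j+1}=\zeta v_j$ is feasible. Take $v_0=a_1=1$ and $a_2\in\{0,1\}$, both of which are feasible, and for $j\geq2$ set
\[
 a_{j+1}=\zeta\bigl((1+\beta_{j-1})a_j-\beta_{j-1}a_{j-1}\bigr).
\]
Here $\beta_{j-1}>0$ and $\beta_j\to1$. The limiting characteristic polynomial $z^2-2\zeta z+\zeta$ has roots $1+i$ and $(3-i)/5$, of different moduli. By the Poincar\'e--Perron theorems~\cite{Elaydi}, the ratio $a_{j+1}/a_j$ of every nonzero solution tends to one of these roots, and each root occurs. The two choices of $a_2$ span all solutions, so one of them has $|a_j|^{1/j}\to\sqrt2$. Since $v_j=a_{j+1}/\zeta$, the proof is complete.
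\end{proof}

\section{Limitations}

Three questions remain. First, for $(N+2)^{16}\leq m\leq e^N$, the overhead in Remark~\ref{rem:uniform} is located only between $\log m/\log\log m$ and $\min\{N,\log^2m\}$. Second, Proposition~\ref{prop:general} assumes bounded queries and a deterministic method, and it treats only perturbations of the starting point. Randomized methods and Theorem~\ref{thm:tilt} are covered under the span condition. Third, the adversary has dimension proportional to $N$, and we make no claim about fixed dimension.

\section{Conclusion}

On smooth convex functions, the factor by which a first-order method can outperform gradient descent is the logarithm of its sensitivity, up to constants and up to the usual limit $N$. This holds for the smallest queried gradient and for the objective value. The exponential instability of FGM is therefore shared by every span method of optimal order. One function, made of two tilted copies of a quadratic, proves this for all such methods, and momentum applied between blocks of gradient steps attains the whole trade-off.

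\begin{thebibliography}{99}
\small
\bibitem{AK21} A. Attia and T. Koren. Algorithmic instabilities of accelerated gradient descent. \emph{NeurIPS}, 2021. arXiv:2102.02167.
\bibitem{AK22} A. Attia and T. Koren. Uniform stability for first-order empirical risk minimization. \emph{COLT}, 2022. arXiv:2207.08257.
\bibitem{AM} D. Azagra and C. Mudarra. An extension theorem for convex functions of class $C^{1,1}$ on Hilbert spaces. \emph{J. Math. Anal. Appl.} 446, 2017.
\bibitem{Azizian} W. Azizian, D. Scieur, I. Mitliagkas, S. Lacoste-Julien, and G. Gidel. Accelerating smooth games by manipulating spectral shapes. \emph{AISTATS}, 2020.
\bibitem{BT} A. Beck and M. Teboulle. A fast iterative shrinkage-thresholding algorithm for linear inverse problems. \emph{SIAM J. Imaging Sci.} 2, 2009.
\bibitem{BEK} P. Borwein, T. Erd\'elyi, and G. K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79, 1999.
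\bibitem{CJY} Y. Chen, C. Jin, and B. Yu. Stability and convergence trade-off of iterative optimization algorithms. arXiv:1804.01619, 2018.
\bibitem{DT} Y. Drori and M. Teboulle. Performance of first-order methods for smooth convex minimization: a novel approach. \emph{Math. Program.} 145, 2014.
\bibitem{Du} Y. Du. When a relaxed PEP is exact: the sharp queried-gradient rate of Nesterov's fast gradient method. arXiv:2608.26719, 2026.
\bibitem{Elaydi} S. Elaydi. \emph{An Introduction to Difference Equations}, 3rd ed., Section 8.2. Springer, 2005.
\bibitem{GJP} B. Grimmer, S. Jo, and C. Park. On minimax optimality and uniqueness of fixed-step first-order methods for smooth convex optimization. arXiv:2609.07671, 2026.
\bibitem{HRS} M. Hardt, B. Recht, and Y. Singer. Train faster, generalize better: stability of stochastic gradient descent. \emph{ICML}, 2016.
\bibitem{KF18} D. Kim and J. A. Fessler. Generalizing the optimized gradient method for smooth convex minimization. \emph{SIAM J. Optim.} 28, 2018.
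\bibitem{KF21} D. Kim and J. A. Fessler. Optimizing the efficiency of first-order methods for decreasing the gradient of smooth convex functions. \emph{J. Optim. Theory Appl.} 188, 2021.
\bibitem{KRD} H. Kim, E. K. Ryu, and S. Das Gupta. A domain-specific harness for end-to-end automation of optimization research. arXiv:2608.07407, 2026.
\bibitem{LPR} J. Lee, C. Park, and E. K. Ryu. A geometric structure of acceleration and its role in making gradients small fast. \emph{NeurIPS}, 2021.
\bibitem{LRP} L. Lessard, B. Recht, and A. Packard. Analysis and design of optimization algorithms via integral quadratic constraints. \emph{SIAM J. Optim.} 26, 2016.
\bibitem{Nem} A. Nemirovsky. Information-based complexity of linear operator equations. \emph{J. Complexity} 8, 1992.
\bibitem{THG} A. B. Taylor, J. M. Hendrickx, and F. Glineur. Smooth strongly convex interpolation and exact worst-case performance of first-order methods. \emph{Math. Program.} 161, 2017.
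\bibitem{SlowMo} J. Wang, V. Tantia, N. Ballas, and M. Rabbat. SlowMo: improving communication-efficient distributed SGD with slow momentum. \emph{ICLR}, 2020.
\bibitem{YM} H. Yuan and T. Ma. Federated accelerated stochastic gradient descent. \emph{NeurIPS}, 2020.
\end{thebibliography}

\end{document}
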